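\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\renewcommand{\theconjecture}{\Alph{conjecture}}

\title{A double-counting proof of the Shapira--Tyomkyn reduction\\ for the Brown--Erd\H{o}s--S\'os problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shapira and Tyomkyn proved that the Brown--Erd\H{o}s--S\'os conjecture holds up to an additive constant if, for some fixed $t$ and all large $k$, graphs with $N$ vertices and $\Omega(N^{3/2})$ edges contain a $2$-degenerate subgraph with $k$ vertices and $2k-t$ edges. We give a short, self-contained proof that replaces their structural analysis by a double count and the pigeonhole principle. The proof shows that the assumption of $2$-degeneracy can be dropped, and it lowers the additive constant from more than $3\cdot 10^4t^3$ to $t+2$.
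\end{abstract}

\section{Introduction}

A \emph{$(v,e)$-configuration} in a graph or hypergraph is a set of $e$ edges covering at most $v$ vertices. Let $f_r(n,v,e)$ be the largest number of edges in an $r$-uniform hypergraph on $n$ vertices with no $(v,e)$-configuration.

\subsection*{Previous results}

The Brown--Erd\H{o}s--S\'os conjecture \cite{BES} states that $f_3(n,e+3,e)=o(n^2)$ for every $e\ge3$. Ruzsa and Szemer\'edi \cite{RS} proved the case $e=3$, and all other cases are open (see \cite{KSW} for a recent account). S\'ark\"ozy and Selkow \cite{SaSe} proved that $f_3(n,e+d,e)=o(n^2)$ for $d=2+\lfloor\log_2e\rfloor$. Building on work of Solymosi and Solymosi \cite{SoSo}, Conlon, Gishboliner, Levanzov and Shapira \cite{CGLS} improved this to $d=O(\log e/\log\log e)$. Janzer, Methuku, Milojevi\'c and Sudakov \cite{JMMS} obtained a power saving for $d=\lfloor\log_2e\rfloor+38$.

Shapira and Tyomkyn \cite{ST} related the following two conjectures.

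\begin{conjecture}\label{A}
There is a constant $d$ such that $f_3(n,e+d,e)=o(n^2)$ for every $e$.
\end{conjecture}

\begin{conjecture}\label{B}
There are constants $t,k_0$ such that for all $k\ge k_0$ and $\varepsilon>0$, and all sufficiently large $N$, every graph with $N$ vertices and at least $\varepsilon N^{3/2}$ edges contains a $2$-degenerate subgraph with $k$ vertices and $2k-t$ edges.
\end{conjecture}

Here a graph is \emph{$2$-degenerate} if each of its nonempty subgraphs has a vertex of degree at most $2$. The main theorem of \cite{ST} is that Conjecture~\ref{B} implies Conjecture~\ref{A}. Its proof, the only previous one we know of, gives
\[
d=\max\{24k_0,\ 3(4t+10^4t^3)\}.
\]

\subsection*{What is new}

We deduce that theorem from an unconditional inequality between the Brown--Erd\H{o}s--S\'os functions of graphs and of triple systems.

\begin{theorem}\label{thm}
For all integers $k,m$ with $1\le m\le 2k-2$,
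\[
f_3(n,\,2k+m,\,2m)=O_m\Big(n+\sqrt{n\,f_2(n^2,k,m)}\Big).
\]
\end{theorem}

\begin{corollary}\label{cor}
Let $t\ge2$ be an integer such that $f_2(N,k,2k-t)=o(N^{3/2})$ for every $k>t/2$. Then $f_3(n,e+t+2,e)=o(n^2)$ for every $e\ge1$. In particular, Conjecture~\ref{B} implies Conjecture~\ref{A}, with $d=t+2$.
\end{corollary}

Thus any subgraph with $k$ vertices and $2k-t$ edges will do, whether or not it is $2$-degenerate.

Like \cite{ST}, we use a variant of an auxiliary graph from \cite{SoSo}. Each vertex of this graph stands for two points of the hypergraph, and each edge stands for one further point and two triples. So $m$ edges on $k$ vertices should give $2m$ triples on $2k+m$ points. The difficulty is that these triples need not be distinct. In \cite{ST} the repetitions are controlled by exposing the vertices in a degeneracy order, sorting the steps into four types, and bounding the numbers of steps of the exceptional types.

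We make no attempt to control the repetitions. We arrange the triples in layers according to their multiplicity, and observe that the layers have the right \emph{total} numbers of triples and points. We then make the layers disjoint by taking each from a different run of the argument. These are Steps 3 and 4 below. Step 1 is standard, and Step 2 adapts the construction of \cite{SoSo,ST}. Deleting a configuration and starting again, as in Step 4, is also used in \cite{ST}.

\section{Proof of Theorem \ref{thm}}

We call the vertices and edges of a hypergraph \emph{points} and \emph{triples}, and write $v(S)$ for the number of points covered by a set $S$ of triples. Let $H$ be a set of triples on $[n]$ with no $(2k+m,2m)$-configuration, and put $q=f_2(n^2,k,m)$.

\paragraph{Step 1: linearity.}
Since $2m+2\le 2k+m$, every pair of points lies in fewer than $2m$ triples of $H$. So we can greedily choose $L\subseteq H$, with $|L|\ge |H|/(6m)$, in which no two triples share two points. Write each triple as $abc$ with $a<b<c$, and call $a$ its \emph{row}, $b$ its \emph{column} and $c$ its \emph{colour}. A triple of $L$ is determined by any two of these.

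\paragraph{Step 2: the auxiliary graph.}
Define a graph $G$ on $[n]\times[n]$, where the vertex $(a,b)$ is said to lie in row $a$ and column $b$. For every two distinct triples $abc,\ a'b'c\in L$ of the same colour, join $(a,b')$ to $(a',b)$ by an edge of colour $c$, and say that this edge \emph{uses} the two triples.

The two ends of an edge are distinct and together determine both triples, so $G$ is a simple graph. One end and the colour also determine both triples, so \emph{the edges of each colour form a matching}. If $L$ has $d_c$ triples of colour $c$, then by convexity
\[
|E(G)|=\sum_{c=1}^n\binom{d_c}{2}\ge\frac{|L|\,(|L|-n)}{2n}.
\]
Hence, if $|L|>n+\sqrt{2nq}$, then $G$ has more than $q$ edges, and so has a subgraph $F$ with $m$ edges and at most $k$ vertices.

\paragraph{Step 3: layers.}
Given such an $F$, let $S_j$ be the set of triples used by at least $j$ edges of $F$, for $j=1,\dots,m$. We claim that
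\begin{equation}\label{layers}
\sum_{j=1}^m|S_j|=2m
\qquad\text{and}\qquad
\sum_{j=1}^m v(S_j)\le 2k+m.
\end{equation}
The equality holds because each edge uses exactly two triples. For the inequality, give each point $x\in[n]$ the weight
\begin{align*}
w(x)={}&\#\{\text{vertices of $F$ in row $x$}\}+\#\{\text{vertices of $F$ in column $x$}\}\\
&+\#\{\text{edges of $F$ of colour $x$}\}.
\end{align*}
The total weight is at most $k+k+m$. If $abc\in S_j$, then at least $j$ edges of $F$ use $abc$. They all have colour $c$, so they form a matching, and each has an end in row $a$ and an end in column $b$. Thus $w(a),w(b),w(c)\ge j$. In other words, a point $x$ can be covered by $S_j$ only if $j\le w(x)$. So $\sum_j v(S_j)\le\sum_x w(x)\le 2k+m$, as claimed.

\paragraph{Step 4: one layer from each round.}
Put $R=m(6m+1)^{2m}$ and suppose that $|L|>n+\sqrt{2nq}+2mR$. Find layers $S_1,\dots,S_m$ by Steps 2 and 3, delete their at most $2m$ triples from $L$, and repeat with the remaining triples. We can do this for $R$ rounds, and layers from different rounds have no triple in common.

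In each round, record the list $\big(|S_1|,v(S_1),\dots,|S_m|,v(S_m)\big)$. It consists of $2m$ integers between $0$ and $6m$, so some $m$ rounds have the same list. Take $S_1$ from the first of these rounds, $S_2$ from the second, and so on. By \eqref{layers}, their union consists of exactly $2m$ triples and covers at most $2k+m$ points, contrary to the choice of $H$. Therefore
\[
|H|\le 6m|L|\le 6m\big(n+\sqrt{2nq}+2mR\big),
\]
which proves the theorem. \qed

\section{Proof of Corollary \ref{cor}}

Given $e$, put $m=\lceil e/2\rceil$ and $k=\lceil (m+t)/2\rceil$. Then $1\le m\le 2k-t\le 2k-2$, so
\[
f_2(n^2,k,m)\le f_2(n^2,k,2k-t)=o(n^3),
\]
and Theorem~\ref{thm} gives $f_3(n,2k+m,2m)=o(n^2)$. Since $2m\ge e$ and $2k+m\le 2m+t+1\le e+t+2$, every $(2k+m,2m)$-configuration contains an $(e+t+2,e)$-configuration. This proves the first assertion.

It remains to check that Conjecture~\ref{B} implies the hypothesis, with the same $t$. A $2$-degenerate graph on $k\ge2$ vertices has at most $2k-3$ edges, so $t\ge3$. For $k\ge k_0$ the hypothesis is immediate. For $t/2<k<k_0$, take the subgraph on $k_0$ vertices given by Conjecture~\ref{B}, and repeatedly delete a vertex of degree at most $2$ until $k$ vertices remain. They span at least $2k-t$ edges. \qed

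\paragraph{Remark.}
Theorem~\ref{thm} also contains the power-saving form of the reduction mentioned in \cite{ST}. If $1\le m\le 2k-2$ and $f_2(N,k,m)=O(N^{3/2-\delta})$ for some $0<\delta\le1$, then $f_3(n,2k+m,2m)=O(n^{2-\delta})$.

\end{document}
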